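# Long-memory habits and the permanent effects of a lockdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study where demand ends up after a transitory lockdown when habits have a long memory. The main result is a global turnpike theorem that requires no patience. If the habit is a positive mixture of exponentially fading stocks, power laws included, then consumption approaches the set of steady states for every smooth strongly concave utility, every discount rate and every past. A single scalar function determines the steady states and their stability. In a two-sector economy, this tells us when a lockdown closes a sector forever and shows that temporary support can revive it. Positivity cannot be dropped: with finitely many stocks, it is necessary and sufficient for interior consumption paths to settle into the seasonal pattern in every seasonal economy.

## 1 Introduction

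A household that cannot go to the cinema for a year will stream more films, and may grow used to doing so. When cinemas reopen, the restriction is gone but the habit remains. Whether demand returns, settles at a new level or never settles depends on the global dynamics of habits.

Bambi, Ghilli, Gozzi and Leocata [3] raise this question in a two-sector economy. Their habit is a single stock that fades exponentially. They obtain local results for a general utility and global results for a quadratic one. In [4] they begin the analysis of a non-concave specification, again with one stock.

The restriction to one stock matters. A scalar optimal state moves monotonically, which is why the phase diagram of Becker and Murphy [5] gives a complete account of how temporary events can have permanent effects. Memory, however, appears to fade more like a power of time than like an exponential (Wixted and Ebbesen [19]). The state is then infinite-dimensional.

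With several states, the existing theory gives little reason to expect convergence. The general turnpike theorems require a discount rate that is small relative to the curvature of the problem (Cass and Shell [8], Rockafellar [15]). Without such a restriction, concavity is compatible with very complicated dynamics (Boldrin and Montrucchio [7]). Two habit stocks already suffice for optimal cycles (Dockner and Feichtinger [9]). Non-exponential lags also generate oscillations in models of addictive habits [1] and of vintage capital [6], and explicit solutions rely on special functional forms [2].

Does consumption settle down when memory is long and households are impatient? If so, when does a lockdown change its limit? Can it eliminate a sector, and can a temporary policy undo the damage?

Our main result, Proposition 2, answers the first question. Let the habit be an average of finitely or infinitely many exponential stocks. Then every equilibrium path approaches the steady states, and it converges unless they fill an interval. There is no restriction on the discount rate, the signs of the cross-derivatives, the number of steady states or the initial history. Consumption may hit a corner, and firms may enter and exit. To our knowledge, no such result was available even for an average of two stocks.

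The mechanism is geometric. The habit trails consumption, so a lasting fluctuation turns counterclockwise in the consumption–habit plane. Optimality ties the marginal utility of consumption to *future* marginal utilities of the habit, so the pair of marginal utilities must turn clockwise. But the gradient of a strongly concave function of two variables preserves orientation. The two rotations are therefore incompatible.

To turn this into a proof, one must exclude small loops that run the wrong way, since the gradient could magnify them. Here we use an idea of Loewner [13], who characterized the convolution operators whose periodic input–output curves have winding numbers of one sign. Our Lemma 2 is a non-periodic form of his positivity result, with a bound independent of the number of stocks. Its recursive construction is related to the Lyapunov function of Fiedler and Gedeon [10]. The estimate for the marginal utilities follows the energy method for delay equations (Levin and Nohel [12]).

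Convergence reduces the other questions to static ones. Proposition 3 shows that the steady states and their stability depend on memory through one number. Proposition 4 constructs a long-run demand curve for the closed sector. At a given marginal utility of wealth, a viable sector can be destroyed if this curve starts below the break-even price, and it survives every lockdown if the curve starts above that price. In the first case there is an exact critical duration, which is the same whether or not the reopening is announced.

Two extensions examine the assumption on memory. With finitely many positively weighted stocks, we show that the optimality conditions can be written as a tridiagonal cooperative system. The theory of Schwarz [16], Smillie [17] and Smith [18] then covers seasonal economies. We also prove the converse: one negative weight, however small, permits a cycle of twice the seasonal period. Finally, an arbitrarily short delay in habit formation permits cycles even without seasons.

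Section 2 describes the model. Section 3 contains the convergence and stability results, and Section 4 applies them to a lockdown. Section 5 presents the extensions and Section 6 concludes. Proofs are collected in Appendix A.

## 2 Model setup

We use the economy of [3], with a general memory, bounded consumption sets and the possibility that only some firms are open. Good 1 is traded and is the numeraire. Good 2 is not traded and has price $p$. The world interest rate equals the discount rate $\rho>0$.

The representative household chooses consumption $c\in[0,\bar c]$ of good 1 and $z\in[0,\bar z]$ of good 2 to maximize
$$\int_0^\infty e^{-\rho t}u(c,z,h)\,dt .$$
The function $u$ is $C^2$ on a neighborhood of $[0,\bar c]\times[0,\bar z]\times[0,\bar c]$, with negative definite Hessian and $u_z>0$. The habit is
$$h(t)=\int_0^\infty k(s)c(t-s)\,ds,\qquad k(s)=\int\phi e^{-\phi s}\,\pi(d\phi), \tag{1}$$
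where $\pi$ is a probability measure on $(0,\infty)$ with $\kappa=\int\phi\,\pi(d\phi)<\infty$. The history $(c(t))_{t<0}$ is any measurable function with values in $[0,\bar c]$.

Equivalently, $h=\int h_\phi\,\pi(d\phi)$, where $\dot h_\phi=\phi(c-h_\phi)$. By Bernstein's theorem, the kernels (1) are exactly the bounded, completely monotone probability densities. A point mass $\pi$ gives the habit of [3]. A gamma distribution gives $k(s)=\gamma(1+s)^{-1-\gamma}$, for any $\gamma>0$. We write
$$\hat k(x)=\int_0^\infty e^{-xs}k(s)\,ds,\qquad \theta=\hat k(\rho)\in(0,1).$$

Sector 2 has a unit mass of firms. An open firm produces $y_2\in(0,\bar z)$ and covers its costs if and only if $p\ge p_{\min}$, where $p_{\min}>0$. Supply is thus $0$ below $p_{\min}$, $y_2$ above it, and anything in between at $p_{\min}$. Sector 1 produces $y_1(z)$, where $y_1$ is continuous, so that it may absorb labor released by sector 2. All revenues return to the household, whose initial assets are $b_0$. We assume
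$$\min u_c+\theta\min u_h>0,\qquad 0<\rho b_0+y_1(z)<\bar c\quad\text{for } z\in[0,y_2]. \tag{2}$$
These conditions serve only to determine the marginal utility of wealth from the budget.

On an interval $[0,T)$, with $0\le T\le\infty$, the government may fix the output of sector 2 at $z_0$. A *lockdown* sets $z_0=0$, and $p$ is then a virtual price at which demand is zero. A *support program* sets $z_0=y_2$ and covers the firms' losses by a lump-sum tax.

**Definition 1 (Decentralized equilibrium).** An equilibrium consists of an allocation $(c,z)$ and a bounded price path $p\ge0$ such that:

1. the allocation maximizes utility among plans whose present cost is at most $b_0+\int_0^\infty e^{-\rho t}(y_1(z)+pz)\,dt$, an amount the household takes as given;
2. $z=z_0$ before $T$, and $z$ lies on the supply curve from $T$ on.

Let $N_1$ and $N_2$ be the normal cones of $[0,\bar c]$ and $[0,y_2]$. Each equals $(-\infty,0]$ at the left endpoint, $\{0\}$ in the interior and $[0,\infty)$ at the right endpoint.

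**Proposition 1.** *For every $\lambda\ge0$, the problem*
$$\max\int_0^\infty e^{-\rho t}\,[u(c,z,h)-\lambda c-\lambda p_{\min}z]\,dt \tag{3}$$
*over $c\in[0,\bar c]$ and $z\in[0,y_2]$, with $z=z_0$ on $[0,T)$, has a unique solution. It is characterized by the following conditions, holding almost everywhere:*
$$u_c+m-\lambda\in N_1(c),\qquad m(t)=\int_0^\infty e^{-\rho s}k(s)\,u_h(t+s)\,ds, \tag{4}$$
$$u_z-\lambda p_{\min}\in N_2(z)\quad\text{for }t\ge T. \tag{5}$$
*The equilibrium allocations are exactly the solutions with $\lambda>0$ that satisfy*
$$\int_0^\infty e^{-\rho t}(c-y_1(z))\,dt=b_0 . \tag{6}$$
*An equilibrium exists.*

The multiplier $\lambda$ is the marginal utility of wealth, and $m$ is the value of the habits that current consumption creates. A lockdown changes both habits and wealth. We call the economy *insured* if a lump-sum transfer from abroad keeps $\lambda$ unchanged. This case isolates the role of habits.

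## 3 Long-run dynamics of the economy

Fix $\lambda$ and eliminate good 2 by setting
$$U(c,h)=\max_{z\in[0,y_2]}\{u(c,z,h)-\lambda p_{\min}z\}. \tag{7}$$
If $T=\infty$, take $z=z_0$ in (7) instead of maximizing. In both cases $U$ is strongly concave and has a Lipschitz gradient near $[0,\bar c]^2$. By (4), the steady-state levels of consumption form the set
$$S=\{a\in[0,\bar c]:G(a)-\lambda\in N_1(a)\},\qquad G(a)=U_c(a,a)+\theta U_h(a,a).$$

**Proposition 2 (Global turnpike).** *For every kernel (1), every $\rho>0$ and every history, the solution of (3) satisfies, as $t\to\infty$,*
$$c(t+s)-c(t)\to0\ \text{ for each }s,\qquad h(t)-c(t)\to0,\qquad \operatorname{dist}(c(t),S)\to0 .$$
*If $S$ contains no nondegenerate interval, then $(c,z,h)$ converges to a steady state.*

The last condition fails only if $G$ equals $\lambda$ on a whole interval. The proposition covers every equilibrium, insured or not. Because the history is arbitrary, it also applies from the reopening date onward, whatever households believed or did before.

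**Remark 1.** The proof uses no property of $U$ other than strong concavity and a Lipschitz gradient. It therefore applies to any discounted problem with such a payoff, a control in a compact interval and a distributed lag (1). Examples include investment in capital of mixed durability and emissions that decay at several speeds.

We next ask which steady states survive small disturbances. Let $T=0$ and keep $\lambda$ fixed. Relative to $a\in S$, the history affects the future only through
$$g(t)=\int_{-\infty}^0k(t-s)(c(s)-a)\,ds,\qquad t\ge0.$$
We call $a$ *stable* if, for every $\varepsilon>0$, all histories with $\sup|g|$ sufficiently small give $\sup_{t\ge0}|c(t)-a|\le\varepsilon$ and $c(t)\to a$. A corner steady state is *regular* if $G(a)\ne\lambda$. An interior one is *regular* if $U$ is $C^2$ near $(a,a)$ and $G'(a)\ne0$.

**Proposition 3 (Stability and permanent effects).**

1. *A regular corner steady state is stable. A regular interior steady state is stable if and only if $G'(a)<0$.*
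2. *Suppose all steady states are regular. If there is only one, every path converges to it. If there are several, the smallest and the largest are stable. From any history, holding consumption at a stable steady state for a long enough finite time makes the economy converge to it afterwards.*

In the regular insured case, a transitory intervention can thus change long-run consumption exactly when $S$ has more than one point. Moreover, the kernel enters $G$ only through $\theta$. Every long-memory economy has the same steady states as the one-stock economy with $\phi=\rho\theta/(1-\theta)$, and the regular ones have the same stability. Transition paths and basins of attraction may differ.

## 4 Lockdown and its long-run effects

### 4.1 The long-run demand curve

In this section $\lambda>0$, and we assume
$$A\equiv u_{cc}+(1+\theta)u_{ch}+\theta u_{hh}<0\quad\text{at all points }(a,z,a). \tag{8}$$
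With one stock, $\theta=\phi/(\phi+\rho)$ and (8) is the saddle-path inequality of [3].

Under (8), for each fixed $z$ there is a unique $a(z)$ such that $u_c+\theta u_h-\lambda\in N_1(a)$ at $(a,z,a)$. Define the long-run inverse demand for good 2 by
$$P(z)=u_z(a(z),z,a(z))/\lambda .$$
By (4) and (5), steady states correspond to the intersections of this curve with the supply curve. Where $a(z)$ is interior, differentiation gives
$$\lambda P'(z)=u_{zz}+\frac{(u_{zc}+u_{zh})(u_{zc}+\theta u_{zh})}{|A|}. \tag{9}$$
The first term is diminishing marginal utility. The second is the feedback through the consumption of good 1 and its habit. At $\theta=1$, concavity would make the sum negative. With discounting, long-run demand can slope upward.

### 4.2 Shutdown and recovery of sector 2

Suppose that, before date $0$, the economy has always been at the steady state $(a(y_2),y_2)$, with $0<a(y_2)<\bar c$ and $P(y_2)>p_{\min}$. Let $(c^L,h^L)$ be the path under a permanent lockdown, and set
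$$p^L(t)=\frac{u_z(c^L(t),0,h^L(t))}{\lambda},\qquad T^*=\inf\{T\ge0:\ p^L\le p_{\min}\text{ on }[T,\infty)\},$$
with $\inf\emptyset=\infty$.

**Proposition 4.** *In the insured economy, the following statements hold.*

1. *After a sufficiently short lockdown, the economy returns to its initial steady state.*
2. *If $P(0)<p_{\min}$, then $0<T^*<\infty$, and sector 2 never reopens if and only if the lockdown lasts at least $T^*$. The same threshold applies if households believe the lockdown to be permanent until it ends.*
3. *If $P(0)>p_{\min}$, then $\liminf_{t\to\infty}z(t)>0$ after every finite lockdown. If $P>p_{\min}$ on all of $[0,y_2]$, the economy always returns to its initial steady state.*
4. *From any history, a support program of sufficiently long finite duration keeps all firms open forever and restores the initial steady state in the limit.*

In terms of the opening example, cinemas can disappear when people used to attending them would pay the break-even price, while people used to streaming would not pay it even for the first ticket. Each of these two situations sustains itself.

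**Remark 2.** Without insurance, a permanent lockdown has a unique equilibrium allocation and a unique multiplier $\lambda_L$. Compute $p^L$, $T^*$ and $P$ at $\lambda_L$. Then an equilibrium without reopening exists if and only if $T\ge T^*$. The threshold is finite if $P(0)<p_{\min}$ and infinite if $P(0)>p_{\min}$.

The second case of Proposition 4 occurs for every kernel and every $\rho>0$ under suitable preferences. Take
$$u=\text{linear terms}-\tfrac12(c+z)^2-\tfrac R2\left[(c-\gamma h)^2+\varepsilon h^2\right],\qquad 1<\gamma<1/\theta .$$
Then $A=-1-R[(1-\gamma)(1-\theta\gamma)+\theta\varepsilon]$ lies in $(-1,0)$ for small $\varepsilon,R>0$, and (9) gives $\lambda P'=-1+1/|A|>0$. It remains to choose the linear terms, $\lambda$ and $y_2$ so that $a(z)$ is interior and the standing assumptions hold, and to take $p_{\min}\in(P(0),P(y_2))$.

By contrast, the first numerical example of [3] has $\theta=0.9375$ and $A=-0.775$, so that $\lambda P'=-1+0.04125/0.775<0$. With those preferences, an insured viable sector always recovers when firms can reopen one at a time.

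## 5 Extensions

### 5.1 Seasonal demand

Let $h=\sum_{i=1}^n\pi_ih_{\phi_i}$, with distinct speeds $\phi_i>0$ and nonzero real weights that sum to one. A *seasonal economy* maximizes $\int_0^\infty e^{-\rho t}[U(t,c,h)-\lambda c]\,dt$ over $c\in[0,\bar c]$. Here $U\in C^2(\mathbb R^3)$ has some period $\tau$ in $t$ and a negative definite Hessian in $(c,h)$. A path is *interior* if $c$ stays in a compact subset of $(0,\bar c)$.

**Proposition 5.** *For every $\rho>0$, the following are equivalent:*

1. *all weights $\pi_i$ are positive;*
2. *in every seasonal economy, every interior optimal path is asymptotic to a path with the seasonal period $\tau$.*

*If some weight is negative, there is a seasonal economy with quadratic utility and an interior optimal path that has period $2\tau$ but not $\tau$.*

For seasonal convergence, it is therefore not enough that memory fades steadily. The kernel proportional to $e^{-s}-\varepsilon e^{-2s}$ is positive, decreasing and convex for $0<\varepsilon<1/4$, yet it admits such cycles.

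### 5.2 Delayed habits and negative weights

We return to time-independent utility and let $k$ be any real integrable kernel with integral one. Put $\Gamma_x(\omega)=\int_0^\infty e^{-xs}k(s)\sin\omega s\,ds$.

**Proposition 6.** *If $\Gamma_0(\omega)\Gamma_\rho(\omega)<0$ for some $\omega>0$, there is a strongly concave quadratic $U$ with a nonconstant periodic optimal path. For every $\rho>0$, this happens when an exponential kernel is delayed by any positive amount. It also happens for two stocks with weights $-\varepsilon$ and $1+\varepsilon$, for any $\varepsilon>0$, if the first stock is slow enough.*

These mechanisms resemble the gestation lags of [6] and the opposing stocks of [9]. They show that Proposition 2 fails for kernels arbitrarily close to an exponential in $L^1$.

## 6 Conclusion

When habits are a positive mixture of exponential memories, concave preferences cannot sustain endogenous cycles, however impatient households are. The possible long-run effects of a lockdown can then be read from a static demand curve, and a permanent closure in the insured economy can be reversed by temporary support.

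Some questions remain open. Our characterization of memories concerns seasonal economies with finitely many stocks, and we have not determined the largest class of kernels for which Proposition 2 holds. In particular, finite memory is not covered. Our argument also needs joint concavity, so it does not apply to the multiplicative habits of [4].

## Appendix A: Proofs and auxiliary results

Let $\mathcal H=L^2(\mathbb R_+,e^{-\rho t}dt)$ and
$$(Kx)(t)=\int_0^tk(t-s)x(s)\,ds,\qquad (K^*x)(t)=\int_0^\infty e^{-\rho s}k(s)x(t+s)\,ds .$$
Both operators are bounded on $\mathcal H$ and on $L^\infty(\mathbb R_+)$. By Fubini's theorem, they are adjoint on $\mathcal H$.

**Proof of Proposition 1.** The habit equals $Kc$ plus a function fixed by the history. Hence (3) maximizes a continuous, strongly concave functional over a closed, bounded, convex subset of $\mathcal H^2$. The maximizer exists, is unique, depends continuously on $\lambda$ and is characterized by its variational inequality. The gradient is $(u_c+K^*u_h-\lambda,\ u_z-\lambda p_{\min})$ and the constraints are pointwise, which gives (4) and (5). The same argument justifies (4) in the settings of Section 5.

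In equilibrium, wealth is positive by (2), so the household's budget has a multiplier $\lambda\ge0$. Its optimality conditions give (4) and, since $y_2<\bar z$, also $u_z-\lambda p\in N_2(z)$. The supply condition is $p-p_{\min}\in N_2(z)$, and (5) follows. If $\lambda=0$, then (2) and (4) force $c\equiv\bar c$, which violates the budget. Thus $\lambda>0$ and (6) holds. Conversely, a solution with $\lambda>0$ that satisfies (6) is an equilibrium at the price $p=u_z/\lambda$.

Finally, the left side of (6) is continuous in $\lambda$. By (2), it exceeds $b_0$ at $\lambda=0$, where $c\equiv\bar c$, and is below $b_0$ for large $\lambda$, where $c\equiv0$. ∎

**Lemma 1.** *Suppose $\pi$ has $n$ atoms. There are linear coordinates $v\in\mathbb R^n$ for the stocks in which*
$$\dot v=-Jv+\beta_0c\,e_1,\qquad h=\beta_0v_1,\qquad v^\top Jv\le\bar c^{\,2}.$$
*Here $\beta_0=\sqrt\kappa$, and $J$ is symmetric, positive definite and tridiagonal, with diagonal entries $\alpha_j$ and off-diagonal entries $-\beta_j<0$.*

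*Proof.* Put $\Phi=\operatorname{diag}(\phi_i)$, $\chi_i=\sqrt{\pi_i\phi_i}$ and $\xi_i=\sqrt{\pi_i/\phi_i}\,h_{\phi_i}$. Then
$$\dot\xi=-\Phi\xi+c\chi,\qquad h=\chi^\top\xi,\qquad \xi^\top\Phi\xi=\sum_i\pi_ih_{\phi_i}^2\le\bar c^{\,2}.$$
The vectors $\chi,\Phi\chi,\dots,\Phi^{n-1}\chi$ are independent. Orthonormalizing them (the Lanczos procedure) gives an orthogonal matrix $O$ such that $O\chi=\beta_0e_1$ and $J=O\Phi O^\top$ is tridiagonal with nonzero off-diagonal entries. Changing the signs of basis vectors other than the first makes these entries negative. Take $v=O\xi$. ∎

**Lemma 2.** *Let $M$ be smooth on $\mathbb R^2$, with $M(0,\cdot)=0$ and $0\le\partial_1M\le\Lambda$. For every kernel (1), every measurable $c:\mathbb R\to[0,\bar c]$ and all $t_0<t_1$,*
$$\int_{t_0}^{t_1}M(c,h)\,\dot h\,dt\ \ge\ -\tfrac12\Lambda\bar c^{\,2}.$$

*Proof.* First let $\pi$ have $n$ atoms. With $v_0=c$, $v_{n+1}=0$ and $\beta_n=1$, Lemma 1 gives
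$$\beta_{j-1}v_{j-1}=\dot v_j+\alpha_jv_j-\beta_jv_{j+1},\qquad j=1,\dots,n. \tag{10}$$
Set $M_1(x,y)=\beta_0M(x/\beta_0,\beta_0y)$ and define recursively
$$F_j(y,w)=\int_0^yM_j(\alpha_jr-\beta_jw,\,r)\,dr,\qquad M_{j+1}(x,w)=-\partial_2F_j(x/\beta_j,\,w).$$
Differentiation yields
$$\partial_1M_{j+1}(x,w)=\partial_1M_j(\alpha_jx/\beta_j-\beta_jw,\ x/\beta_j).$$
Hence $0\le\partial_1M_j\le\Lambda$ for every $j$.

Let $I_j=M_j(\beta_{j-1}v_{j-1},v_j)\,\dot v_j$, so that $I_1=M(c,h)\dot h$ and $I_{n+1}=0$. The chain rule gives
$$\frac d{dt}F_j(v_j,v_{j+1})=M_j(\alpha_jv_j-\beta_jv_{j+1},v_j)\,\dot v_j-I_{j+1}.$$
By (10) and the mean value theorem, $I_j$ exceeds the first term on the right by an amount in $[0,\Lambda\dot v_j^2]$. Summing over $j$, with $F(v)=\sum_{j=1}^nF_j(v_j,v_{j+1})$, we obtain
$$0\le M(c,h)\dot h-\frac d{dt}F(v)\le\Lambda|\dot v|^2. \tag{11}$$

To bound $F$ at a state $v$, apply (11) to the path that starts from $v$ and has $c=0$ thereafter. On this path $M(c,h)=0$, the state is $e^{-Jt}v$, and $F$ tends to $F(0)=0$. Therefore
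$$0\le F(v)\le\Lambda\int_0^\infty|Je^{-Jt}v|^2dt=\tfrac12\Lambda\,v^\top Jv\le\tfrac12\Lambda\bar c^{\,2}.$$
Integrating the first inequality of (11) along the original path proves the lemma for finitely many atoms.

For general $\pi$, choose simple functions $f_n(\phi)\to\phi$ with $0<f_n(\phi)\le\phi+1$, and replace $\pi$ by its image under $f_n$. The corresponding habits satisfy
$$h_n=\int h_{f_n(\phi)}\,\pi(d\phi),\qquad \dot h_n=\int f_n(\phi)\,(c-h_{f_n(\phi)})\,\pi(d\phi).$$
Thus $h_n\to h$ and $\dot h_n\to\dot h$ almost everywhere, with $|\dot h_n|\le(\kappa+1)\bar c$. Dominated convergence completes the proof. ∎

**Proof of Proposition 2.** If $T<\infty$, move the time origin to $T$. Put
$$q=U_h(c,h),\qquad m=K^*q,\qquad \nu=U_c(c,h)+m-\lambda .$$
By (4), (5) and the envelope theorem, $\nu\in N_1(c)$. Below, $C$ denotes constants independent of the horizon $t_1$.

*Step 1: regularity.* Let $\ell(s)=-\frac d{ds}[e^{-\rho s}k(s)]$. This function is continuous and positive on $(0,\infty)$, with $\int\ell=\kappa$ and $\int s\ell(s)\,ds=\theta$. We have
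$$\dot m(t)=\int_0^\infty\ell(s)\,[q(t+s)-q(t)]\,ds. \tag{12}$$
Since $q$ is bounded, $m$ is Lipschitz. So is $h$, because $|\dot h|\le\kappa\bar c$. Now $c(t)$ maximizes $x\mapsto U(x,h(t))+(m(t)-\lambda)x$ on $[0,\bar c]$, and this maximizer is a Lipschitz function of $(h,m)$. After a change on a null set, $c$, $q$ and $\nu$ are therefore bounded and Lipschitz on $[0,\infty)$.

*Step 2: the orientation estimate.* We claim that
$$\int_0^{t_1}q\,\frac d{dt}U_c(c,h)\,dt\le C. \tag{13}$$
Suppose first that $U$ is smooth, with gradient and Hessian bounded by $L$ near $[0,\bar c]^2$. Concavity gives $0\le\det D^2U\le L^2$. Using a cutoff, extend this determinant from the square to a smooth function $D:\mathbb R^2\to[0,L^2]$, and set $M(c,h)=\int_0^cD(r,h)\,dr$.

On the square, the one-form $U_h\,dU_c+M\,dh$ is closed, since
$$dU_h\wedge dU_c=-\det D^2U\;dc\wedge dh .$$
Its integral along our path equals its integral along the segment joining the endpoints, which is bounded in terms of $L$ and $\bar c$. Lemma 2 bounds $\int M\,dh$ from below, and (13) follows with $C$ depending only on $L$ and $\bar c$.

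In general, apply this argument along the same path to mollifications $U^\varepsilon$ of $U$. They are concave and admit a common $L$. Along the path, $U_h^\varepsilon\to q$ and $U_c^\varepsilon\to U_c$ uniformly. The time derivatives of $U_c^\varepsilon$ are uniformly bounded, so they converge weakly-$*$ on $[0,t_1]$. Thus (13) passes to the limit.

*Step 3: corners.* Near a date with $\nu<0$ we have $c=0$. There $h$ is nonincreasing, so $q=U_h(0,h)$ is nondecreasing. Symmetrically, $q$ is nonincreasing near a date with $\nu>0$. Hence $\nu\dot q\le0$ almost everywhere, and integration by parts gives $\int_0^{t_1}q\dot\nu\,dt\ge-C$. Since $-\dot m=\frac d{dt}U_c-\dot\nu$, (13) implies
$$-\int_0^{t_1}q\,\dot m\,dt\le C. \tag{14}$$

*Step 4: total fluctuation is finite.* Define
$$V(t)=\int_0^\infty\ell(s)\,[q(t+s)-q(t)]^2\,ds .$$
By (12),
$$-2q(t)\dot m(t)=V(t)+\int_0^\infty\ell(s)\,[q(t)^2-q(t+s)^2]\,ds .$$
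The integral of the last term over $[0,t_1]$ has absolute value at most $\|q\|_\infty^2\int s\ell(s)\,ds=\theta\|q\|_\infty^2$. Thus (14) gives $\int_0^\infty V\,dt<\infty$. As $V$ is nonnegative and Lipschitz, $V(t)\to0$. Because $\ell$ is positive and $q$ is Lipschitz, $q(t+s)-q(t)\to0$ for every $s$. Dominated convergence then gives $m-\theta q\to0$.

*Step 5: convergence.* Fix $s$ and let $\delta$ denote increments between $t$ and $t+s$. Step 4 shows that $\delta q\to0$ and $\delta m\to0$. Normal cones are monotone, so $\delta\nu\,\delta c\ge0$. Strong concavity gives, for some $\alpha>0$,
$$\alpha(|\delta c|^2+|\delta h|^2)\le-\delta U_c\,\delta c-\delta q\,\delta h\le\delta m\,\delta c-\delta q\,\delta h\to0 .$$
Consequently
$$h(t)-c(t)=\int_0^\infty k(s)\,[c(t-s)-c(t)]\,ds\to0 .$$

If $t_j\to\infty$ and $c(t_j)\to a$, then $\nu(t_j)\to G(a)-\lambda$. The graph of $N_1$ is closed, so $a\in S$. The limit points of the continuous bounded function $c$ form an interval, which must be a single point if $S$ contains no nondegenerate interval. Finally, $z$ is a continuous function of $(c,h)$ by (7). ∎

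**Lemma 3.** *Let $x_1,x_2$ be non-real complex numbers. There is a real symmetric negative definite matrix $H$ with*
$$H_{11}+H_{12}(x_1+x_2)+H_{22}x_1x_2=0$$
*if and only if $\operatorname{Im}x_1\operatorname{Im}x_2>0$.*

*Proof.* Dividing by $H_{22}$ turns the equation into $(x_1-r)(x_2-r)=-d$, where $r=-H_{12}/H_{22}$ and $d=\det H/H_{22}^2$. All pairs $r\in\mathbb R$, $d>0$ arise in this way. The map $x\mapsto-d/x$ preserves the upper and lower half-planes, which proves necessity.

For sufficiency, take $r=\operatorname{Im}(x_1x_2)/\operatorname{Im}(x_1+x_2)$. The product $(x_1-r)(x_2-r)$ is then real. It is negative because its factors both lie above, or both lie below, the real axis. ∎

**Proof of Proposition 3.** At a regular corner, $c\equiv a$ still satisfies (4) when $g$ is small, so $a$ is stable.

Let $a$ be regular and interior, and put $x=c-a$, so that $h=a+Kx+g$. The interior form of (4) is a $C^1$ equation in $(x,g)\in L^\infty\times L^\infty$ near $(0,0)$. Its linearization is
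$$Wx+(U_{ch}+U_{hh}K^*)g=0,\qquad W=U_{cc}+U_{ch}(K+K^*)+U_{hh}K^*K, \tag{15}$$
with derivatives evaluated at $(a,a)$. By Fubini's theorem, $(Wx)(t)=U_{cc}x(t)+\int_0^\infty f(t-s)x(s)\,ds$ for some $f\in L^1(\mathbb R)$. The symbol of this Wiener–Hopf operator is $\Delta(i\omega)$, where
$$\Delta(s)=U_{cc}+U_{ch}\,[\hat k(s)+\hat k(\rho-s)]+U_{hh}\,\hat k(s)\hat k(\rho-s). \tag{16}$$
We use Krein's theorem [11]: if the symbol of such an operator has no zero on the extended real line, the operator is Fredholm on $L^\infty(\mathbb R_+)$. If the symbol also has winding number zero, the operator is invertible.

For $\omega\neq0$, the formula $\hat k(s)=\int\phi(\phi+s)^{-1}\pi(d\phi)$ shows that $\hat k(i\omega)$ and $\hat k(\rho-i\omega)$ have imaginary parts of strictly opposite signs. Lemma 3 gives $\Delta(i\omega)\ne0$. Also, $\Delta(0)=G'(a)\ne0$ and $\Delta(\pm i\infty)=U_{cc}<0$.

Suppose $G'(a)<0$. Deform the Hessian linearly to $-I$. It remains negative definite and $\Delta(0)$ remains negative, so the symbol never vanishes. The final symbol is $-1-\hat k(i\omega)\hat k(\rho-i\omega)$, which stays within $\theta<1$ of $-1$. The winding number is therefore zero, and $W$ is invertible. For small $g$, the implicit function theorem gives a small solution $x$, which is optimal by Proposition 1. Since $a$ is isolated in $S$, Proposition 2 gives $c(t)\to a$.

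Suppose $G'(a)>0$. Negative definiteness gives $\Delta(\rho/2)<0$, so $\Delta(\sigma)=0$ for some $\sigma\in(0,\rho/2)$. The history $a+\varepsilon e^{\sigma t}$ produces $g=\varepsilon g_1$ with $g_1$ bounded. Put $f_1=-(U_{ch}+U_{hh}K^*)g_1$. Then $e^{\sigma t}\in\mathcal H$, and $\Delta(\sigma)=0$ means that $We^{\sigma t}=f_1$. The operator $W$ is negative definite on $\mathcal H$, hence injective there. It follows that $f_1\notin W(L^\infty)$.

If $a$ were stable, the optimal deviations would satisfy $\|x_\varepsilon\|_\infty\to0$ and
$$Wx_\varepsilon=\varepsilon f_1+o(\|x_\varepsilon\|_\infty+\varepsilon)\quad\text{in }L^\infty .$$
Being injective and Fredholm on $L^\infty$, $W$ is bounded below and has closed range. Thus $\|x_\varepsilon\|_\infty=O(\varepsilon)$ and $W(x_\varepsilon/\varepsilon)\to f_1$. This places $f_1$ in $W(L^\infty)$, a contradiction.

For the second statement, the case of a unique steady state follows from Proposition 2. If the smallest steady state is interior, then $G>\lambda$ to its left, and regularity gives $G'<0$ there. If it is a corner, it is stable as shown above. The largest steady state is treated symmetrically. Finally, holding $c=a$ for a time $t_1$ leaves $|g|\le\bar c\int_{t_1}^\infty k$, which tends to zero. ∎

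**Proof of Proposition 4.** Since $P(y_2)>p_{\min}$, the maximizer in (7) equals $y_2$ near the initial steady state. Hence $G'=A<0$ there, and this steady state is stable. A lockdown of length $T$ leaves $|g|\le\kappa\bar cT$, which proves the first statement.

By (8) and Proposition 2 with $z\equiv0$, we have $p^L(t)\to P(0)$. Thus $T^*<\infty$ if $P(0)<p_{\min}$. When $T\ge T^*$, the allocation $(c^L,0)$ satisfies (4) and (5), so it is the solution. Conversely, if the solution has $z\equiv0$, then (4) forces $c=c^L$, and (5) gives $T\ge T^*$. If the reopening is unexpected, the household follows $c^L$ until $T$, and the same argument applies to the continuation problem. The first statement excludes $T^*=0$.

By Proposition 2, every limit point of $z$ satisfies $P(z)-p_{\min}\in N_2(z)$. This rules out $z=0$ when $P(0)>p_{\min}$. It leaves only $z=y_2$ when $P>p_{\min}$ throughout. The third statement follows.

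For the last statement, consider the solution with $z\equiv y_2$ imposed forever. By Proposition 2, it converges to $(a(y_2),y_2)$, so $u_z/\lambda>p_{\min}$ after some finite date. It therefore satisfies (4) and (5) for every support program that ends after that date. ∎

**Proof of Remark 2.** Under a permanent lockdown, an equilibrium allocation maximizes a strictly concave functional subject to (6) with $z\equiv0$, so it is unique. The path $c^L$ is continuous and, by (2) and (6), is not identically $0$ or $\bar c$. It is therefore interior at some date, where (4) determines $\lambda_L$.

An equilibrium without reopening satisfies (4) and (6) with $z\equiv0$, so it has the same allocation and multiplier. The argument for the second statement of Proposition 4 now applies, including the limit $p^L(t)\to P(0)$. ∎

**Proof of Proposition 5.**

*Positive weights.* Use the notation of Lemma 1, put $q=U_h$, and let
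$$\eta_i(t)=\chi_i\int_0^\infty e^{-(\rho+\phi_i)s}q(t+s)\,ds,\qquad \psi=O\eta .$$
An interior optimal path gives a bounded solution of
$$\dot v=-Jv+\beta_0c\,e_1,\qquad \dot\psi=(\rho+J)\psi-\beta_0q\,e_1,\qquad U_c+m=\lambda,$$
where $h=\beta_0v_1$ and $m=\beta_0\psi_1$.

Let $\delta$ denote the difference between two such solutions, and let $-H(t)$ be the Hessian of $U$ averaged over the segment joining them. Then $H(t)$ is continuous and positive definite, and
$$\delta c=\frac{\delta m-H_{12}\,\delta h}{H_{11}},\qquad -\delta q=\frac{H_{12}\,\delta m+(\det H)\,\delta h}{H_{11}} .$$
Order the variables as
$$x=(v_n,\dots,v_1,\ \psi_1,-\psi_2,\dots,(-1)^{n-1}\psi_n).$$
The difference $\delta x$ solves a linear system whose matrix is continuous and tridiagonal, with strictly positive entries next to the diagonal. For such a system, the first component of a nonzero solution has only finitely many zeros (Schwarz [16]; see also [14, Section 3]).

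Apply this to $x(t+\tau)-x(t)$. It follows that $v_n(t+j\tau)$ is eventually monotone in $j$, and hence converges, for every $t$. The translates $x(\cdot+j\tau)$ are bounded and equi-Lipschitz. Their locally uniform limit points are again interior solutions, because $U_c+m=\lambda$ determines $c$ continuously from $(t,h,m)$. Any two limit points have the same first component, so they coincide by the result just quoted. The translates therefore converge, and their limit has period $\tau$.

*A negative weight.* Order the speeds as $\phi_1<\dots<\phi_n$. Put $\Phi=\operatorname{diag}(\phi_i)$, $w_i=\pi_i\phi_i$ and $\mathbf 1=(1,\dots,1)^\top$. Fix $a\in(0,\bar c)$ and consider
$$U=\lambda c-\frac{[c-a-f(t)(h-a)]^2}{2d(t)}-\frac{\gamma(t)}2(h-a)^2,$$
where $f,d,\gamma$ are smooth and $\tau$-periodic, with $d,\gamma>0$.

*Step 1: reduction to a determinant.* Suppose that
$$\dot\xi=(-\Phi+f\mathbf 1w^\top)\xi+d\,\mathbf 1\mathbf 1^\top\eta,\qquad \dot\eta=(\rho+\Phi-fw\mathbf 1^\top)\eta+\gamma\,ww^\top\xi \tag{17}$$
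has a nonzero solution with $(\xi,\eta)(t+\tau)=-(\xi,\eta)(t)$. Define $h=a+w^\top\xi$, $m=\mathbf 1^\top\eta$ and $c=a+f(h-a)+dm$ on the whole real line. Then
$$\dot\xi=-\Phi\xi+(c-a)\mathbf 1,\qquad \dot\eta=(\rho+\Phi)\eta-U_hw,\qquad U_c+m=\lambda .$$
Since $\xi$ and $\eta$ are bounded, $h$ is the habit generated by $c$, and $m$ is the integral in (4). Moreover, $c\not\equiv a$, since otherwise $\xi$, $m$, $U_h$ and $\eta$ would vanish in turn. After scaling down the solution, $c$ is an interior optimal path with period $2\tau$ but not $\tau$.

It thus suffices to find coefficients for which the transition matrix $X$ of (17) over $[0,\tau]$ satisfies $\det(I+X)=0$. For fixed $\tau$, the admissible triples $(f,d,\gamma)$ form a convex set, and the determinant is positive when all three functions are small. We need only make it negative.

System (17) is unchanged when $(w,f)$ is replaced by $(-w,-f)$, and $w$ has entries of both signs. We may therefore assume that $w^\top\mathbf 1\ge0$ and that $w_r<0$ for some $r$.

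*Step 2: a sign reversal.* For $\sigma>r$ and $\mu>0$, define
$$Z=[e^{\Phi}\mathbf 1,\dots,e^{(r-1)\Phi}\mathbf 1],\qquad Y=[e^{-\sigma\Phi}w,\dots,e^{-(r-1)\sigma\Phi}w],\qquad B=I+\mu^2ZZ^\top YY^\top .$$
A product of two positive semidefinite matrices has nonnegative eigenvalues, so $\det B>0$. We claim that $\sigma$ and $\mu$ can be chosen so that
$$w_1\,(B^{-1}\mathbf 1)_1<0. \tag{18}$$
If $r=1$, then $B=I$ and the claim holds.

Let $r\ge2$ and put $x_i=e^{-\sigma\phi_i}$. The range of $Y$ consists of the vectors $(w_ix_iQ(x_i))_i$, where $Q$ is a polynomial of degree at most $r-2$. For $l<r$, take
$$Q_l(x)=\prod_{j<r,\ j\ne l}(x-x_j).$$
As $\sigma\to\infty$, we have $x_i/x_j\to0$ whenever $i>j$. The vector associated with $Q_l$, divided by its $l$-th entry, therefore tends to the unit vector $e_l$.

The first $r-1$ rows of $Z$ form an invertible matrix of Vandermonde type. Hence $Y^\top Z$ is invertible for large $\sigma$, and there is a unique $\zeta\in\mathbf 1+\operatorname{range}Z$ with $Y^\top\zeta=0$. Its limit is the element of $\mathbf 1+\operatorname{range}Z$ whose first $r-1$ entries vanish:
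$$\zeta_i\to\prod_{j<r}(1-e^{\phi_i-\phi_j}).$$
For $i=r$, this limit is nonzero and has sign $(-1)^{r-1}$. Orthogonality to the vector associated with $Q_1$ reads
$$w_1\zeta_1x_1Q_1(x_1)=-\sum_{i\ge r}w_i\zeta_ix_iQ_1(x_i).$$
Here $Q_1(x_1)>0$, the term $i=r$ dominates for large $\sigma$, and $Q_1(x_r)$ has sign $(-1)^{r-2}$. Thus $w_1\zeta_1$ has the sign of $w_r$, which is negative.

Fix such a $\sigma$. By the Woodbury identity, $B^{-1}\to I-Z(Y^\top Z)^{-1}Y^\top$ as $\mu\to\infty$. So $B^{-1}\mathbf 1\to\zeta$, which proves (18).

*Step 3: choice of the seasons.* Fix $\sigma$ and $\mu$ satisfying (18), and take $\tau>r\sigma$. Let the coefficients concentrate at distinct dates:

- $f$ has mass $f_0$ just after date $0$;
- $d$ has mass $\mu e^{-\rho j}$ at each date $j=1,\dots,r-1$;
- $\gamma$ has mass $\mu e^{\rho j\sigma}$ at each date $j\sigma$, for $j=1,\dots,r-1$.

Since $w^\top\mathbf 1\ge0$, for any $b>0$ we can choose $f_0$ so that
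$$R\equiv\exp(f_0\mathbf 1w^\top)=I+be^{\phi_1\tau}\mathbf 1w^\top .$$
Put $E=e^{-\tau\Phi}$. Passing to the variables $e^{t\Phi}\xi$ and $e^{-t(\rho+\Phi)}\eta$ shows that the transition matrices of smooth admissible approximations converge to
$$X=\begin{pmatrix}E&0\\0&e^{\rho\tau}E^{-1}\end{pmatrix}\begin{pmatrix}I&0\\ \mu YY^\top&I\end{pmatrix}\begin{pmatrix}I&\mu ZZ^\top\\0&I\end{pmatrix}\begin{pmatrix}R&0\\0&R^{-\top}\end{pmatrix}.$$

In $\det(I+X)$, move the last factor of $X$ cyclically to the front. Then multiply on the right by the inverse of the upper triangular factor, and multiply the second block row by $e^{-\rho\tau}(RE)^\top$. These operations preserve the sign of the determinant and produce
$$\det\begin{pmatrix}I+RE&-\mu ZZ^\top\\ \mu YY^\top&I+e^{-\rho\tau}(RE)^\top\end{pmatrix}.$$
As $\tau\to\infty$, we have $RE\to bw_1\mathbf 1e_1^\top$. The last determinant therefore tends to
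$$\det(B+bw_1\mathbf 1e_1^\top)=\det B\,\big[1+bw_1(B^{-1}\mathbf 1)_1\big].$$
By (18), this is negative for large $b$. Choosing first $b$, then $\tau$, and then a close enough smooth approximation gives $\det(I+X)<0$. ∎

**Proof of Proposition 6.** We have $\operatorname{Im}\hat k(i\omega)=-\Gamma_0(\omega)$ and $\operatorname{Im}\hat k(\rho-i\omega)=\Gamma_\rho(\omega)$. Lemma 3 provides a negative definite Hessian for which the function (16) vanishes at $i\omega$. Let $U$ be $\lambda c$ plus the corresponding quadratic form centered at $(a,a)$, with $0<a<\bar c$. For small $\epsilon>0$, the function $c(t)=a+\epsilon\cos\omega t$, with its own past as history, satisfies (4) and is optimal.

For an exponential kernel delayed by $\varepsilon>0$, the sign of $\Gamma_x(\omega)$ is that of
$$\sin\Big(\varepsilon\omega+\arctan\frac{\omega}{\phi+x}\Big).$$
The angle is strictly smaller at $x=\rho$ than at $x=0$. Choose $\omega$ just beyond the first positive zero of $\Gamma_0$. Then $\Gamma_0(\omega)<0<\Gamma_\rho(\omega)$.

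For weights $-\varepsilon$ and $1+\varepsilon$ on speeds $\phi_1$ and $\phi_2$,
$$\lim_{\omega\to0}\frac{\Gamma_x(\omega)}\omega=\frac{(1+\varepsilon)\phi_2}{(\phi_2+x)^2}-\frac{\varepsilon\phi_1}{(\phi_1+x)^2}.$$
For small $\phi_1$, this is negative at $x=0$ and positive at $x=\rho$. ∎

## References

[1] E. Augeraud-Véron and M. Bambi, Endogenous growth with addictive habits, *J. Math. Econ.* 56 (2015).

[2] E. Augeraud-Véron, M. Bambi and F. Gozzi, Solving internal habit formation models through dynamic programming in infinite dimension, *J. Optim. Theory Appl.* 173 (2017).

[3] M. Bambi, D. Ghilli, F. Gozzi and M. Leocata, Habits and demand changes after COVID-19, arXiv:2107.00909.

[4] M. Bambi, D. Ghilli, F. Gozzi and M. Leocata, Optimal planning in habit formation models with multiple goods, arXiv:2308.13470.

[5] G. S. Becker and K. M. Murphy, A theory of rational addiction, *J. Polit. Econ.* 96 (1988).

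[6] J. Benhabib and A. Rustichini, Vintage capital, investment, and growth, *J. Econ. Theory* 55 (1991).

[7] M. Boldrin and L. Montrucchio, On the indeterminacy of capital accumulation paths, *J. Econ. Theory* 40 (1986).

[8] D. Cass and K. Shell, The structure and stability of competitive dynamical systems, *J. Econ. Theory* 12 (1976).

[9] E. J. Dockner and G. Feichtinger, Cyclical consumption patterns and rational addiction, *Amer. Econ. Rev.* 83 (1993).

[10] B. Fiedler and T. Gedeon, A Lyapunov function for tridiagonal competitive-cooperative systems, *SIAM J. Math. Anal.* 30 (1999).

[11] M. G. Krein, Integral equations on a half-line with kernel depending upon the difference of the arguments, *Amer. Math. Soc. Transl.* (2) 22 (1962).

[12] J. J. Levin and J. A. Nohel, On a nonlinear delay equation, *J. Math. Anal. Appl.* 8 (1964).

[13] C. Loewner, A topological characterization of a class of integral operators, *Ann. of Math.* 49 (1948).

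[14] M. Margaliot and E. D. Sontag, Revisiting totally positive differential systems: a tutorial and new results, *Automatica* 101 (2019); arXiv:1802.09590.

[15] R. T. Rockafellar, Saddle points of Hamiltonian systems in convex Lagrange problems having a nonzero discount rate, *J. Econ. Theory* 12 (1976).

[16] B. Schwarz, Totally positive differential systems, *Pacific J. Math.* 32 (1970).

[17] J. Smillie, Competitive and cooperative tridiagonal systems of differential equations, *SIAM J. Math. Anal.* 15 (1984).

[18] H. L. Smith, Periodic tridiagonal competitive and cooperative systems of differential equations, *SIAM J. Math. Anal.* 22 (1991).

[19] J. T. Wixted and E. B. Ebbesen, On the form of forgetting, *Psychological Science* 2 (1991).
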